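# Groups that split into completely syndetic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a group can be partitioned into two completely syndetic sets if and only if its FC-centre has infinite index. In that case every completely syndetic subset splits into infinitely many completely syndetic sets. In particular, a finitely generated group admits such a partition exactly when it is not virtually abelian. This answers a question of Salomon, Svoray and Yadin, which was open even for the Heisenberg group. For countable $G$, we deduce that $\beta G$ has either one or exactly $2^{\mathfrak c}$ minimal closed right ideals.

## 1. Introduction

All groups are discrete and, unless stated otherwise, of arbitrary cardinality. We write $\mathbb N=\{1,2,\dots\}$ and $\mathfrak c=2^{\aleph_0}$.

Let $A\subseteq G$. A finite set $F\subseteq G$ is an **$n$-witness** for $A$ if for every $S\subseteq G$ with $|S|\le n$ there is $f\in F$ with $fS\subseteq A$. Following Kennedy, Raum and Salomon [KRS], $A$ is **$n$-syndetic** if it has an $n$-witness, and **completely syndetic (CS)** if it is $n$-syndetic for every $n$. *Syndetic* means $1$-syndetic. A set $E$ is *piecewise syndetic* if, for some finite $D$, the set $D^{-1}E$ contains a right translate of every finite subset of $G$.

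Throughout, $\Delta$ denotes the **FC-centre** of $G$, the normal subgroup of elements with finite conjugacy class. The group is *ICC* if $\Delta=\{e\}$.

### Previous results

The best previous results on partitions into CS sets are the following.

* A group that is not strongly amenable contains infinitely many pairwise disjoint CS sets [KRS]. By Frisch, Tamuz and Vahidi Ferdowsi [FTV], a countable group fails to be strongly amenable exactly when it has a nontrivial ICC quotient. For finitely generated groups, this means not being virtually nilpotent.
* Salomon, Svoray and Yadin [SSY, Theorem 1.1] proved that a virtually abelian group cannot be partitioned into two CS sets. Their proof uses only that $[G:\Delta]<\infty$. They also described the CS subsets of $\mathbb Z$, and showed that $\beta G$ has either one or infinitely many minimal closed right ideals.

Questions 1.2 and 2.10 of [SSY] ask what happens for nilpotent groups that are not virtually abelian. To my knowledge, no strongly amenable group was known to contain two disjoint CS sets.

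### New results

We settle the partition problem for all groups.

**Theorem A.** *For a group $G$, the following are equivalent.*

1. *$[G:\Delta]<\infty$.*
2. *$G$ cannot be partitioned into two CS sets.*
3. *Some CS subset of $G$ cannot be partitioned into infinitely many CS sets.*
4. *A subset of $G$ is CS if and only if its complement is not piecewise syndetic.*
5. *$\beta G$ has exactly one minimal closed right ideal.*
6. *The automorphism group of the universal minimal flow of $G$ acts minimally on that flow.*

The implications from (1) to (2) and (5) are essentially due to [SSY], as is (4) for $G=\mathbb Z$. The main new point is the converse, which follows from a stronger statement.

**Theorem B.** *Suppose $[G:\Delta]=\infty$. Let $A\subseteq G$ be CS, and let $D_1,D_2,\dots$ be finite subsets of $G\setminus\Delta$. Then there are pairwise disjoint sets $B_1,B_2,\dots\subseteq A$ such that $B_n$ is $n$-syndetic for every $n$, and the tails $Y_m=\bigcup_{n\ge m}B_n$ satisfy*
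$$D_mY_m\cap Y_m=\emptyset\qquad(m\in\mathbb N).$$
*In particular, $B_I=\bigcup_{n\in I}B_n$ is CS for every infinite $I\subseteq\mathbb N$.*

**Corollary C.** *A finitely generated group can be partitioned into two CS sets if and only if it is not virtually abelian.*

Thus the discrete Heisenberg group admits such a partition. Question 1.2 of [SSY] has a positive answer, and Question 2.10 has a negative answer.

**Corollary D.** *Suppose $[G:\Delta]=\infty$. Let $G$ act by left translation on the set $\mathcal R$ of minimal closed right ideals of $\beta G$.*

* *The kernel of this action is $\Delta$.*
* *The closure of every CS set contains a family of $2^{\mathfrak c}$ members of $\mathcal R$.*
* *If $G$ is countable, then $|\mathcal R|=2^{\mathfrak c}$. Moreover, the family can be chosen so that its members lie in distinct orbits and all have stabilizer exactly $\Delta$.*

The next corollary answers the question about Følner sequences in the closing remark of [SSY].

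**Corollary E.** *Let $G$ be countable and amenable. If $[G:\Delta]=\infty$ and $\varepsilon>0$, then every CS set has a CS subset whose upper density is at most $\varepsilon$ along every left Følner sequence. If $[G:\Delta]<\infty$, then every CS set has density $1$ along some left Følner sequence.*

Theorem B also contradicts one direction of a criterion for strong amenability stated in [KRS]. Section 8 gives the counterexample and a corrected criterion.

### Method

We first construct, for each fixed $n$, an $n$-syndetic set that is disjoint from finitely many prescribed translates of itself (Section 4). We then make these sets compatible for all $n$ at once (Section 5).

Two ideas come from the construction of "witness shifts" for ICC groups in [FTV]: separating elements by conjugation using Neumann's lemma, and planting a finite pattern along a sparse set. In [KRS] that construction was related to CS sets. When $\Delta\neq\{e\}$, a $2$-syndetic set cannot be arbitrarily sparse (see Section 8). We get around this with an induction that keeps the *witnesses* separated modulo $\Delta$. Lemma 3.2 adapts Bernshteyn's local lemma proof [B] of the Bernoulli disjointness theorem of Glasner, Tsankov, Weiss and Zucker.

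## 2. Preliminaries

The proof of Theorem B uses only two outside results.

**Neumann's lemma** [N, Lemma 4.1]. *A group is not a finite union of cosets of subgroups of infinite index.*

**Lovász local lemma** [EL]. *Consider finitely many events, each of probability at most $\rho$. Suppose each is mutually independent of all but at most $d$ of the others, where $d\ge1$. If $4\rho d\le1$, then with positive probability none of them occurs.*

If $F$ is an $n$-witness for $A$, then so are all finite supersets of $F$ and all right translates $Fg$. Also, $gF$ is an $n$-witness for $gA$. Supersets and left translates of CS sets are therefore CS.

The case $n=1$ of the next lemma appears in [KRS, §3].

**Lemma 2.1.** *If $F=F^{(1)}\cup\dots\cup F^{(q)}$ is a $qn$-witness for $A$, then some $F^{(j)}$ is an $n$-witness for $A$.*

*Proof.* Otherwise, for each $j$ choose $S_j$ with $|S_j|\le n$ such that $fS_j\not\subseteq A$ for all $f\in F^{(j)}$. Then no $f\in F$ moves $\bigcup_jS_j$ into $A$, a contradiction. ∎

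A set $C$ is **$K$-free** if $KC\cap C=\emptyset$. A set $K$ is *symmetric* if $K=K^{-1}$. We will use the following observation twice.

$(\ast)$ *If $K$ is symmetric and $C,Y$ are $K$-free, then $Y\cup(C\setminus KY)$ is $K$-free.*

Indeed, both pieces are $K$-free. By symmetry, a relation $c=ky$ or $y=kc$ with $y\in Y$ and $k\in K$ forces $c\in KY$.

**In Sections 3–5 we assume that $[G:\Delta]=\infty$.**

## 3. Two selection lemmas

**Lemma 3.1.** *Let $L\subseteq G\setminus\Delta$ be finite and symmetric, and let $r\in\mathbb N$. There are $t_1,\dots,t_r\in G$ such that the sets $L_{ij}=t_i^{-1}Lt_j$ satisfy:*

*(a) $L_{ij}\cap\Delta=\emptyset$ for all $i,j$;*

*(b) each $z\in G$ lies in $\bigcup_jL_{ij}$ for at most two values of $i$.*

*Proof.* Suppose $t_1,\dots,t_{m-1}$ have been chosen, and put $Q_m=\bigcup_{i,j<m}L_{ij}$. This set is finite and symmetric. We choose $t_m$ so that

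1. $L_{im}\cap(Q_m\cup\Delta)=\emptyset$ for all $i<m$;
2. $t_m^{-1}L\cap t_i^{-1}L=\emptyset$ for all $i<m$;
3. $L_{mm}\cap Q_m=\emptyset$.

The values of $t_m$ that violate (1) or (2) lie in finitely many cosets of $\Delta$. For $\ell\in L$ and $z\in Q_m$, the set $\{t:t^{-1}\ell t=z\}$ is empty or a coset of the centralizer of $\ell$. This centralizer has infinite index because $\ell\notin\Delta$. By Neumann's lemma, a suitable $t_m$ exists.

Since $L_{mi}=L_{im}^{-1}$, condition (1) also holds for $L_{mi}$. This gives (a) for $i\ne j$. For $i=j$, (a) follows from the normality of $\Delta$.

For (b), fix $z$. By (1) and (3), the set $L_{ij}$ is disjoint from $Q_{\max(i,j)}$. Hence all pairs $(i,j)$ with $z\in L_{ij}$ have the same maximum, say $m$. For such a pair, either $i=m$, or $j=m$ and $zt_m^{-1}\in t_i^{-1}L$. By (2), the latter holds for at most one $i$. ∎

**Lemma 3.2.** *Let $\Lambda\subseteq G\setminus\Delta$ be finite and symmetric. There are a set $P\subseteq G$ and a $1$-witness $T$ for $P$ such that:*

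*(a) $T^{-1}\Lambda T\cap\Delta=\emptyset$;*

*(b) the sets $(\Lambda\cup\{e\})p$, for $p\in P$, are pairwise disjoint.*

*Proof.* Put $E=(\Lambda\cup\{e\})(\Lambda\cup\{e\})$, a finite symmetric set containing $\Lambda\cup\{e\}$. Choose $N\in\mathbb N$ so large that
$$4\,(1-2^{-|E|})^N\,|E|^2N^2\le1 .$$
Since $G/\Delta$ is infinite, we can choose $T=\{u_1,\dots,u_N\}$ so that the sets $Eu_i$ have pairwise disjoint images in $G/\Delta$. Then $u_i^{-1}\Lambda u_j$ misses $\Delta$ for $i\neq j$. By normality it also misses $\Delta$ for $i=j$. This proves (a).

For $\omega\in\{0,1\}^G$, let
$$P(\omega)=\{g\in G:\ \omega(g)=1\text{ and }\omega(dg)=0\text{ for all }d\in E\setminus\{e\}\}.$$
If $p,p'\in P(\omega)$ and $p'\in Ep$, then $p=p'$. Thus $P(\omega)$ satisfies (b) for every $\omega$.

Let the values of $\omega$ be independent fair bits. For $x\in G$, let $\mathcal B_x$ be the event $Tx\cap P(\omega)=\emptyset$. It depends only on the coordinates in $ETx$. The sets $Eu_ix$ are pairwise disjoint, so $\mathcal B_x$ has probability $(1-2^{-|E|})^N$. There are at most $|E|^2N^2$ elements $x'$ with $ETx'\cap ETx\ne\emptyset$.

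By the local lemma, any finitely many of the events $\mathcal B_x$ can be avoided. They are clopen in the compact space $\{0,1\}^G$, so some $\omega$ avoids all of them. Take $P=P(\omega)$. ∎

## 4. Separated $n$-syndetic sets

**Proposition 4.1.** *Let $A\subseteq G$ be CS, let $K\subseteq G\setminus\Delta$ be finite and symmetric, and let $n\in\mathbb N$. Then $A$ contains a $K$-free $n$-syndetic set.*

*Proof.* Call a finite set $F$ *admissible* if $F^{-1}KF\cap\Delta=\emptyset$. We prove the following statement by induction on $m=0,\dots,n$.

> $(\mathrm H_m)$ There are a $K$-free set $C$ and an admissible set $F$ such that, for all $x_1,\dots,x_n\in G$, some $f\in F$ satisfies $fx_1,\dots,fx_n\in A$ and $fx_1,\dots,fx_m\in C$.

Given $(\mathrm H_n)$, the set $A\cap C$ is as required.

**Base case.** Let $q=|K|+1$, and take a $qn$-witness for $A$. Form a graph on its image in $G/\Delta$ by joining $g\Delta$ to $kg\Delta$ whenever $k\in K$ and both are vertices. This finite graph has no loops, because $K\cap\Delta=\emptyset$. Its degrees are at most $|K|$, so it has a proper $q$-colouring.

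If $f,f'$ lie in the witness and $f^{-1}kf'\in\Delta$ for some $k\in K$, then $f\Delta$ and $f'\Delta$ are adjacent. The colouring therefore partitions the witness into $q$ admissible sets. By Lemma 2.1, one of them is an $n$-witness for $A$. This gives $(\mathrm H_0)$ with $C=\emptyset$.

**Inductive step.** Let $C,F$ satisfy $(\mathrm H_m)$, where $m<n$. The set $L=F^{-1}KF$ is finite, symmetric and disjoint from $\Delta$. Apply Lemma 3.1 to $L$ with $r=2m+1$, and put
$$H=\bigcup_{i=1}^rFt_i,\qquad \Lambda=H^{-1}KH=\bigcup_{i,j}L_{ij}.$$
The set $\Lambda$ is finite and symmetric, and it misses $\Delta$ by Lemma 3.1(a). Apply Lemma 3.2 to $\Lambda$ to obtain $P$ and $T$. Define
$$C'=HP\cup(C\setminus KHP),\qquad F'=HT .$$
We check that $C',F'$ satisfy $(\mathrm H_{m+1})$.

*Step 1: $F'$ is admissible.* We have $F'^{-1}KF'=T^{-1}\Lambda T$, which misses $\Delta$ by Lemma 3.2(a).

*Step 2: $C'$ is $K$-free.* Suppose $khp=h'p'$ with $k\in K$, $h,h'\in H$ and $p,p'\in P$. Then $p'\in\Lambda p$, so $p'=p$ by Lemma 3.2(b). This gives $e\in\Lambda$, which is impossible. Hence $HP$ is $K$-free, and $(\ast)$ applies.

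*Step 3: for each $x\in G$, at most two indices $i$ satisfy $Ft_ix\cap KHP\neq\emptyset$.* Suppose $ft_ix=kf't_jp$ with $f,f'\in F$, $k\in K$ and $p\in P$. Then
$$xp^{-1}=t_i^{-1}(f^{-1}kf')t_j\in L_{ij}\subseteq\Lambda .$$
In particular $x\in\Lambda p$, so by Lemma 3.2(b) the element $p$ is determined by $x$. Now apply Lemma 3.1(b) to $z=xp^{-1}$.

*Step 4: moving a tuple.* Let $x_1,\dots,x_n\in G$. Choose $u\in T$ with $ux_{m+1}\in P$. Since $r>2m$, Step 3 applied to $ux_1,\dots,ux_m$ gives an index $i$ with
$$Ft_iux_s\cap KHP=\emptyset\qquad(1\le s\le m).$$
Apply $(\mathrm H_m)$ to the tuple $(t_iux_1,\dots,t_iux_n)$ to obtain $f\in F$, and set $g=ft_iu\in F'$. Then:

* $gx_s\in A$ for all $s\le n$;
* $gx_s\in C\setminus KHP\subseteq C'$ for all $s\le m$;
* $gx_{m+1}=(ft_i)(ux_{m+1})\in HP\subseteq C'$.

This proves $(\mathrm H_{m+1})$. ∎

## 5. Proof of Theorem B

**Choosing the sets.** We recursively choose finite symmetric sets $K_1\subseteq K_2\subseteq\dots\subseteq G\setminus\Delta$, starting with $K_1=D_1\cup D_1^{-1}$.

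Given $K_n$, Proposition 4.1 provides a $K_n$-free set $C_n\subseteq A$ with an $n$-witness $F_n$. Put $E_n=K_n\cup\{e\}$. Since $G/\Delta$ is infinite, there are $s_{n,0},\dots,s_{n,n}\in G$ such that the $n+1$ sets
$$W_{n,i}=E_nF_ns_{n,i}\qquad(0\le i\le n)$$
have pairwise disjoint images in $G/\Delta$. Define
$$K_{n+1}=K_n\cup D_{n+1}\cup D_{n+1}^{-1}\cup\bigcup_{i\ne j}W_{n,i}W_{n,j}^{-1},
\qquad \widetilde F_n=\bigcup_{i=0}^nF_ns_{n,i}.$$
The set $K_{n+1}$ is finite, symmetric and disjoint from $\Delta$.

**Claim.** *If $Y$ is $K_{n+1}$-free, then $\widetilde F_n$ is an $n$-witness for $C_n\setminus E_nY$.*

For each $x\in G$, the set $Y$ meets at most one of the sets $W_{n,i}x$. Indeed, suppose $wx,w'x\in Y$ with $w\in W_{n,i}$, $w'\in W_{n,j}$ and $i\ne j$. Then $wx=(ww'^{-1})w'x\in K_{n+1}Y\cap Y$, a contradiction.

Hence, if $|S|\le n$, some index $i$ satisfies $W_{n,i}S\cap Y=\emptyset$. As $E_n$ is symmetric, this says that $F_ns_{n,i}S\cap E_nY=\emptyset$. Choose $f\in F_n$ with $fs_{n,i}S\subseteq C_n$. Then $fs_{n,i}S\subseteq C_n\setminus E_nY$, which proves the claim.

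**Finitely many levels.** Fix $N$ and put $Y^N_{N+1}=\emptyset$. For $n=N,N-1,\dots,1$, define
$$B^N_n=C_n\setminus E_nY^N_{n+1},\qquad Y^N_n=B^N_n\cup Y^N_{n+1}.$$
Since $e\in E_n$, the sets $B^N_1,\dots,B^N_N$ are pairwise disjoint subsets of $A$. By downward induction, using $K_n\subseteq K_{n+1}$ and $(\ast)$, each $Y^N_n$ is $K_n$-free. By the claim, $\widetilde F_n$ is an $n$-witness for $B^N_n$. This witness does not depend on $N$.

**Passing to the limit.** Fix a nonprincipal ultrafilter $\mathcal V$ on $\mathbb N$, and set
$$B_n=\bigl\{g\in G:\ \{N\ge n: g\in B^N_n\}\in\mathcal V\bigr\}.$$
These are pairwise disjoint subsets of $A$.

Any two elements of $Y_m=\bigcup_{n\ge m}B_n$ lie in a common set $Y^N_m$. Hence $Y_m$ is $K_m$-free, and in particular $D_m$-free.

Finally, let $|S|\le n$. For each $N\ge n$, some $f\in\widetilde F_n$ satisfies $fS\subseteq B_n^N$. As $\widetilde F_n$ is finite, a single $f$ works for all $N$ in some member of $\mathcal V$. For this $f$ we have $fS\subseteq B_n$. Thus $B_n$ is $n$-syndetic. ∎

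## 6. Proof of Theorem A

From now on $G$ is again an arbitrary group.

### The finite-index case

The first assertion below was proved in [SSY] using $\beta G$. We give a direct argument.

**Proposition 6.1.** *Suppose $[G:\Delta]<\infty$. Then the intersection of two CS sets is CS. Moreover, $A$ is CS if and only if $A_D=\{g:Dg\subseteq A\}$ is syndetic for every finite $D\subseteq G$.*

*Proof.* Let $A,B$ be CS, fix $n$, and put $q=[G:\Delta]$. Partition a $qn$-witness for $A$ by cosets of $\Delta$. By Lemma 2.1, $A$ has an $n$-witness inside a single coset. Translate it on the right into $\Delta$ and close it under conjugation. This gives a finite conjugation-invariant $n$-witness $F$ for $A$.

Let $F'$ be an $n|F|$-witness for $B$. Given $|S|\le n$, choose $f'\in F'$ with $f'FS\subseteq B$, and then $f\in F$ with $ff'S\subseteq A$. We also have $ff'S\subseteq Ff'S=f'FS\subseteq B$. So $FF'$ is an $n$-witness for $A\cap B$.

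It follows that if $A$ is CS, then $A_D=\bigcap_{d\in D}d^{-1}A$ is CS, hence syndetic.

Conversely, suppose that every $A_D$ is syndetic. Then $A=A_{\{e\}}$ has a $1$-witness. Suppose $F$ is an $n$-witness for $A$, and let $T$ be a $1$-witness for $A_F$. Given $x_1,\dots,x_{n+1}$, choose $t\in T$ with $Ftx_{n+1}\subseteq A$. Then choose $f\in F$ with $ftx_1,\dots,ftx_n\in A$. This shows that $FT$ is an $(n+1)$-witness for $A$. By induction, $A$ is CS. ∎

### Right ideals

We use the conventions of [HS]. On $\beta G$, the map $p\mapsto px$ is continuous for $x\in\beta G$, and $p\mapsto gp$ is continuous for $g\in G$. Ideals are nonempty.

A *minimal closed right ideal* is one that is minimal among closed right ideals. Distinct ones are disjoint, and left translation by $G$ permutes them. Every closed right ideal contains one, by compactness and Zorn's lemma.

For $A\subseteq G$, put
$$V(A)=\{p\in\beta G:\ px\in\overline A\text{ for all }x\in\beta G\}.$$
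This is a closed subset of $\overline A$, and it is a right ideal if it is nonempty. It contains every right ideal that lies in $\overline A$.

**Lemma 6.2** ([KRS, Proposition 3.14]). *$A$ is CS if and only if $V(A)\ne\emptyset$.*

*Proof.* By density of $G^n$, a finite set $F$ is an $n$-witness exactly when the clopen Cartesian powers $(f^{-1}\overline A)^n$, $f\in F$, cover $(\beta G)^n$. By compactness, $A$ is therefore CS exactly when every finite subset of $\beta G$ is moved into $\overline A$ by some element of $G$. Since $G$ is dense, this says that the clopen sets $\{p:px\in\overline A\}$, $x\in\beta G$, have the finite intersection property. Their intersection is $V(A)$. ∎

### The equivalences

**(1)⇒(2).** This follows from Proposition 6.1, since the empty set is not CS.

**(2)⇒(3).** Take the CS set $G$. A partition into infinitely many CS sets could be merged into a partition into two.

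**(3)⇒(1).** Suppose $[G:\Delta]=\infty$, and let $A$ be any CS set. Apply Theorem B, and partition $\mathbb N$ into infinite sets $I_1,I_2,\dots$. The sets $B_{I_j}$ are pairwise disjoint CS subsets of $A$. Adding the rest of $A$ to $B_{I_1}$ gives a partition of $A$, so (3) fails.

**(1)⇒(4).** A set contains a right translate of every finite set exactly when its complement is not syndetic. The complement of $D^{-1}(G\setminus A)$ is $A_D$. So $G\setminus A$ fails to be piecewise syndetic exactly when all the sets $A_D$ are syndetic. Now apply Proposition 6.1.

**(4)⇒(2).** If $G\setminus A$ is CS, then it is syndetic, hence piecewise syndetic. By (4), $A$ is not CS.

**(2)⇔(5).** By Lemma 6.2, two disjoint CS sets give two disjoint closed right ideals, hence two minimal ones. Conversely, two distinct minimal closed right ideals are disjoint compact sets. They are therefore separated by $\overline A$ and $\overline{G\setminus A}$ for some $A\subseteq G$. By Lemma 6.2, both $A$ and $G\setminus A$ are CS.

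**(5)⇔(6).** Fix a minimal left ideal $M$ of $\beta G$. We use the standard facts that $M$ is the universal minimal flow, and that its automorphisms are exactly the maps $p\mapsto px$ with $x\in M$ [G, Chapter I]. In particular, the orbit of $p\in M$ under the automorphism group is $pM$.

If $R$ is a closed right ideal, then $R\cap M$ is closed and invariant under these automorphisms. It is nonempty because it contains $RM$. So under (6), every closed right ideal contains $M$, and (5) follows.

Conversely, let $R$ be the unique minimal closed right ideal. Then $gR=R$ for all $g\in G$. Taking $x\in R\cap M$, we get $M=\overline{Gx}\subseteq R$. For $p\in M$, the closed right ideal $\overline{p\,\beta G}$ contains $R$, and hence contains $M$. Multiplying on the right by $p$ gives
$$M=Mp\subseteq\overline{p\,(\beta G)\,p}=\overline{pM}.$$
So every orbit of the automorphism group is dense. ∎

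## 7. Proofs of the corollaries

**Corollary C.** An abelian subgroup of finite index is contained in $\Delta$. Conversely, suppose $G$ is finitely generated and $[G:\Delta]<\infty$. Then $\Delta$ is finitely generated. Intersecting $\Delta$ with the centralizers of its finitely many generators gives an abelian subgroup of finite index in $G$. Now apply Theorem A. ∎

**Corollary D.** Let $d\in\Delta$. As $d'$ ranges over the conjugates of $d$, the finitely many sets $\{g:dg=gd'\}$ cover $G$. Each $p\in\beta G$ lies in the closure of one of them, and then $dp=pd'$ by continuity. Thus $dR\subseteq R$ for every right ideal $R$. The same holds for $d^{-1}$, so $\Delta$ acts trivially on $\mathcal R$.

Let $A$ be CS, and take $B_n$ and $Y_m$ from Theorem B. For a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, the sets $V(B_I)$ with $I\in\mathcal U$ form a downward directed family of closed right ideals. By compactness their intersection is a closed right ideal, so it contains some $R_{\mathcal U}\in\mathcal R$. We have
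$$R_{\mathcal U}\subseteq\overline{B_I}\subseteq\overline A\qquad(I\in\mathcal U).$$
Distinct ultrafilters contain disjoint sets $I$ and $J$, and then $\overline{B_I}\cap\overline{B_J}=\emptyset$. So the ideals $R_{\mathcal U}$ are distinct. There are $2^{\mathfrak c}$ nonprincipal ultrafilters on $\mathbb N$, which gives the required family.

Every $R_{\mathcal U}$ lies in $\overline{Y_m}$ for every $m$. Hence, for $g\in D_m$ and any $\mathcal U,\mathcal U'$,
$$gR_{\mathcal U}\cap R_{\mathcal U'}\subseteq\overline{gY_m}\cap\overline{Y_m}=\emptyset. \tag{7.1}$$
Any given $g\notin\Delta$ can be placed in $D_1$. So the kernel of the action is exactly $\Delta$.

If $G$ is countable, choose the sets $D_m$ with union $G\setminus\Delta$. Then (7.1) shows that the ideals $R_{\mathcal U}$ have stabilizer $\Delta$ and lie in distinct orbits. Finally, the members of $\mathcal R$ are pairwise disjoint, so $|\mathcal R|\le|\beta G|=2^{\mathfrak c}$. ∎

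**Corollary E.** Suppose $[G:\Delta]=\infty$, and let $A$ be CS. Choose an integer $q\ge1/\varepsilon$ and elements $g_1,\dots,g_q$ in distinct cosets of $\Delta$. Apply Theorem B with $D_1=\{g_i^{-1}g_j:i\ne j\}$. The CS set $Y_1\subseteq A$ then has pairwise disjoint translates $g_1Y_1,\dots,g_qY_1$. For any left Følner sequence $(\Phi_k)$,
$$1\ge\sum_{i=1}^q\frac{|g_iY_1\cap\Phi_k|}{|\Phi_k|}=q\,\frac{|Y_1\cap\Phi_k|}{|\Phi_k|}+o(1).$$
So $Y_1$ has upper density at most $\varepsilon$.

Now suppose $[G:\Delta]<\infty$. Let $A$ be CS and let $(\Phi_k)$ be a left Følner sequence. Proposition 6.1 gives elements $h_k$ with $\Phi_kh_k\subseteq A$. The sequence $(\Phi_kh_k)$ is again left Følner, and $A$ has density $1$ along it. ∎

## 8. A correction to a criterion for strong amenability

The first corollary in the introduction of [KRS] (arXiv version) states that $G$ is not strongly amenable if and only if the following holds:

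> There is a proper normal subgroup $N$ such that, for every finite $F\subseteq G\setminus N$, some CS set $A$ satisfies $FA\cap A=\emptyset$.

The "if" direction fails as stated. Let $G$ be the discrete Heisenberg group and let $N$ be its centre. Then $N=\Delta$ has infinite index, so Theorem B with $D_1=F$ provides the required set $Y_1$. But $G$ is nilpotent, hence strongly amenable [G].

The criterion becomes correct if $A$ is required to be $N$-invariant.

**Proposition 8.1.** *Let $N$ be a proper normal subgroup of $G$. Then $G/N$ is ICC if and only if, for every finite $F\subseteq G\setminus N$, there is a CS set $A$ with $NA=A$ and $FA\cap A=\emptyset$.*

*Proof.* A set with $NA=A$ is the preimage of a subset of $G/N$. By projecting or lifting witnesses, $A$ is CS exactly when that subset is CS. The condition $FA\cap A=\emptyset$ likewise passes to and from the quotient. So we may assume that $N=\{e\}\ne G$.

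If $G$ is ICC, then $G$ is infinite and $\Delta=\{e\}$, so Theorem B applies. Otherwise, let $F$ be the finite conjugacy class of some $d\neq e$. Every $2$-syndetic set $A$ contains a pair $\{f,fd\}$. Then $fd=(fdf^{-1})f\in FA\cap A$. ∎

By [FTV, Theorem 1], a countable group therefore fails to be strongly amenable exactly when some proper normal subgroup satisfies the condition of Proposition 8.1.
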